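\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{result}{Result}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Run-and-chase patterning without linear instability:\\ travelling stripes in every spatial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In run-and-chase systems, one population pursues a second, which flees. For a widely used nonlocal transport model with non-increasing interaction kernels, linear theory predicts that such interactions can form patterns on their own only in two or more dimensions, and only if the two kernels differ. We show that neither restriction survives in the nonlinear model. When each species is crowded only by its own kind, we prove a sharp criterion that is the same in every dimension: all solutions become homogeneous, for all parameter values, if and only if the kernels are equal. Otherwise, travelling stripes exist. When the species share space, travelling stripes exist for every pair of kernels, equal or not. Finally, we use a resonance between two harmonics to construct nonlinearly stable stripes, including in 1D, for kernels whose homogeneous state is linearly stable at every interaction strength.
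\end{abstract}

\section{Introduction}

Pursuit and evasion can organise cells as well as animals. In zebrafish, for example, xanthophores move towards melanophores, which move away, and \citet{YK} suggested that this `run-and-chase' behaviour contributes to stripe formation. It is therefore natural to ask whether run-and-chase interactions can sustain a pattern without help from adhesion, proliferation or any other mechanism.

\citet{P15} studied this question in a nonlocal model descended from that of \citet{APS}. In 1D, with non-increasing interaction kernels, they found that the homogeneous state is always linearly stable. \citet{J23} derived the dispersion relation in $N$ dimensions ($N$D), and showed that instability becomes possible for $N\ge2$, provided that Hankel transforms of the two kernels have opposite signs at some wavenumber. They concluded that run-and-chase patterning needs both a second spatial dimension and asymmetric signalling.

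Later simulations have revealed pursuing aggregates in models that also contain interactions within each species \citep{P24,G25,J25}. For reciprocal interactions, \citet{G24} found patterns coexisting with a stable homogeneous state. The rigorous work closest to ours is that of \citet{GN}, who consider a 1D model without packing in which both cross-interactions use the same kernel. They obtain stable oscillations through a Hopf bifurcation driven by self-interaction. When self-interaction is weak or absent, they prove convergence to the homogeneous state however strong the run-and-chase coupling. For pure run-and-chase dynamics, the nonlinear theory has thus so far agreed with the linear prediction.

Here we show that the two differ in general. We find an explicit quantity whose positivity guarantees travelling stripes at large interaction strength (Result~\ref{r1}). We use it to determine exactly which pairs of kernels can sustain a pattern, and the answer does not involve the dimension (Result~\ref{r2}). We then prove that such patterns can be stable, even when there is no linear instability at any interaction strength (Result~\ref{r3}). To our knowledge, these are the first patterns obtained for this model under pure run-and-chase interactions with such kernels.

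Several of the underlying ideas come from other fields. Solution branches that approach a linearly stable state only as a parameter diverges were studied as `bifurcation from infinity' by \citet{RD}. Resonant growth of waves, limited by a nonlinear frequency shift, is classical in plasma physics \citep{WW}. The entropy cancellation that we use for equal kernels is also known, both in local pursuit-evasion models \citep{TW,F} and in the setting of \citet{GN}, who also highlight the role of the second harmonic in their bifurcation.

Section~\ref{s:model} sets out the model. We derive the criterion for travelling waves in Section~\ref{s:deriv}, and in Section~\ref{s:crit} we state it and use it to classify kernels. Section~\ref{s:phys} gives a physical reading of the mechanism. Stable waves are constructed in Section~\ref{s:stable}, and Section~\ref{s:disc} considers implications and limitations.

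\section{Run-and-Chase Model in $N$ Dimensions}\label{s:model}

Let $u(\bm x,t)$ and $v(\bm x,t)$ be the densities of runners and chasers on an $N$D periodic box $\T$, extended periodically to $\mathbb R^N$. Without homotypic interactions, the two species model of \citet{J23} is
\begin{equation}\label{model}
\begin{aligned}
u_t&=\nabla^2u+\mu_1\nabla\cdot\big(m_1(u,v)\,\K_1[g_2(v)]\big),\\
v_t&=D\nabla^2v-\mu_2\nabla\cdot\big(m_2(u,v)\,\K_2[g_1(u)]\big),
\end{aligned}
\qquad
\K_i[f](\bm x)=\int_{\mathbb R^N}\hat{\bm s}\,\Omega_i(s)f(\bm x+\bm s)\dd\bm s,
\end{equation}
where $\bm s=s\hat{\bm s}$ and $D,\mu_1,\mu_2>0$. The signalling ranges are absorbed into the kernels $\Omega_i$. These are non-negative, have unit integral over $\mathbb R^N$, and have a finite exponential moment. The source functions $g_i$ are smooth with $g_i'>0$ on $[0,1]$, and we call them linear if $g_1=u$ and $g_2=v$.

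The mobilities are $m_1=up_1$ and $m_2=vp_2$, with smooth packing functions $p_i$. Our wave criterion holds for any such functions, and we apply it to two cases:
\begin{itemize}
\item \emph{Species-specific packing:} $p_1=p_1(u)$ and $p_2=p_2(v)$ are positive on $[0,1)$ and vanish at $1$.
\item \emph{Shared packing:} $p_1=p_2=1-u-v$, as in the simulations of \citet{J23}.
\end{itemize}
The mean densities $U$ and $V$ are conserved, and we assume $m_i(U,V)>0$.

By rotational symmetry, for $\bm k=k\hat{\bm k}$,
\begin{equation}\label{H}
\K_i[e^{i\bm k\cdot\bm x}]=i\hat{\bm k}H_i(k)e^{i\bm k\cdot\bm x},\qquad
H_i(k)=\int_{\mathbb R^N}\frac{s_1}{s}\,\Omega_i(s)\sin(ks_1)\dd\bm s .
\end{equation}
Up to a positive constant, $H_i$ is the first order hyperspherical Hankel transform used by \citet{J23}. It is odd and real-analytic, satisfies $|H_i|\le1$, tends to zero at infinity, and has $H_i'(0)>0>H_i'''(0)$. By uniqueness of Fourier transforms and the normalisation, $H_1$ and $H_2$ are proportional only if $\Omega_1=\Omega_2$ almost everywhere.

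The dispersion relation about $(U,V)$ is
\begin{equation}\label{disp}
\lambda^2+(1+D)k^2\lambda+Dk^4+\mu_1\mu_2m_1m_2g_1'g_2'\,k^2H_1(k)H_2(k)=0 .
\end{equation}
If $H_1H_2\ge0$, the homogeneous state is therefore linearly stable for \emph{all} interaction strengths. This covers equal kernels, and non-increasing kernels in 1D. It also covers exponential kernels in every dimension, for which
\begin{equation}\label{exp}
\Omega_i(s)\propto e^{-s/\xi_i},\qquad H_i(k)=k\xi_i\,(1+k^2\xi_i^2)^{-(N+1)/2}.
\end{equation}

\section{Derivation of Wave Criterion}\label{s:deriv}

When the interactions are strong, the roots of Eq.~\eqref{disp} describe fast waves that lose little amplitude in each oscillation. We ask whether the nonlinear terms can make up this loss.

\subsection{Travelling wave equation}

Fix $a_1,a_2>0$ and introduce a small parameter $\eps$ by
\[
\mu_1m_1(U,V)g_2'(V)=a_1/\eps,\qquad \mu_2m_2(U,V)g_1'(U)=a_2/\eps .
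\]
Wherever $H_1,H_2>0$, define
\begin{equation}\label{cr}
c(k)=\sqrt{a_1a_2H_1(k)H_2(k)},\qquad r(k)=\sqrt{\frac{a_2H_2(k)}{a_1H_1(k)}},
\end{equation}
so that $a_1H_1=c/r$ and $a_2H_2=cr$.

We seek stripes for which $\tilde u=u-U$ and $\tilde v=v-V$ are $2\pi$-periodic, zero-mean functions of $\theta=k(x_1-\sigma t/\eps)$. On such functions, $\K_i$ has only an $x_1$ component. Write $\hat m_i=m_i/m_i(U,V)$, $G_1=(g_1(u)-g_1(U))/g_1'(U)$ and $G_2=(g_2(v)-g_2(V))/g_2'(V)$. After one integration, Eq.~\eqref{model} is equivalent to
\begin{equation}\label{tw}
\begin{aligned}
\sigma\tilde u+\eps k\tilde u'+\Pi\big(\hat m_1a_1\K_1[G_2]\big)&=0,\\
\sigma\tilde v+\eps kD\tilde v'-\Pi\big(\hat m_2a_2\K_2[G_1]\big)&=0,
\end{aligned}
\end{equation}
where $\Pi$ subtracts the mean. The linear part is $\mathcal M=\sigma+B+\eps k\mathsf D\partial_\theta$, where $\mathsf D=\operatorname{diag}(1,D)$ and $B$ acts on the harmonic $e^{ij\theta}$ as
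\[
B_j=\begin{pmatrix}0&ia_1H_1(jk)\\-ia_2H_2(jk)&0\end{pmatrix},\qquad
\det(\sigma+B_j)=\sigma^2-a_1a_2H_1(jk)H_2(jk).
\]
For $j\ge1$ with $H_i(jk)>0$, the matrix $B_j$ has eigenvectors $(1,\pm ir(jk))$ and eigenvalues $\mp c(jk)$. If $(f)_j$ denotes the $j$th Fourier coefficient, the coordinate of $F=(F_1,F_2)$ along the first eigenvector is
\[
\ell_j(F)=\frac12\Big[(F_1)_j+\frac{(F_2)_j}{ir(jk)}\Big].
\]

\subsection{Reduction to the resonant harmonics}\label{s:red}

Since $\eps$ multiplies the highest derivative, some care is needed. We give a Lyapunov--Schmidt reduction in a form that will also serve in Section~\ref{s:stable}. Let $\mathcal X$ be the space of real, zero-mean, $2\pi$-periodic pairs in the Sobolev space $\mathsf H^3$. Consider
\begin{equation}\label{abs}
\mathcal MW+\eta\,\mathcal G(W)=0,\qquad 0<\eps\le\eta,
\end{equation}
where $\mathcal G:\mathcal X\to\mathcal X$ does not depend on $\sigma$, and is bounded and Lipschitz on bounded sets, uniformly in the other parameters.

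Fix $\sigma_*,k_*>0$, and let $\mathcal J$ be the set of $j\ge1$ for which $\sigma_*+B_j$ is singular at $k=k_*$. This set is finite because $B_j\to0$, and we suppose that $H_i(jk_*)>0$ on it. Put
\[
W_z=\sum_{j\in\mathcal J}z_j\,(1,ir(jk))\,e^{ij\theta}+\text{c.c.},
\]
and let $Q$ be the spectral projection of $B$ that removes these components.

For $(\sigma,k,\eps)$ near $(\sigma_*,k_*,0)$, the operator $Q\mathcal MQ$ has a uniformly bounded inverse on $Q\mathcal X$. For large $|j|$, this holds because $\|(\sigma+i\eps kj\mathsf D)^{-1}\|\le1/\sigma$ and $B_j\to0$. For the finitely many other harmonics, it holds by continuity.

Writing $W=W_z+y$ with $y\in Q\mathcal X$, the $Q$ component of Eq.~\eqref{abs} is
\begin{equation}\label{y}
y=-(Q\mathcal MQ)^{-1}Q\big[\eps k\mathsf DW_z'+\eta\,\mathcal G(W_z+y)\big].
\end{equation}
For bounded $z$ and small $\eta$, the right-hand side is a contraction of the unit ball. Its fixed point is $O(\eta)$ in $\mathcal X$ and is continuous in $(z,\sigma)$. The remaining components of Eq.~\eqref{abs} are
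\begin{equation}\label{red}
\Big[\sigma-c(jk)+\tfrac i2\eps jk(1+D)\Big]z_j+\eta\,\ell_j\big(\mathcal G(W_z+y)\big)=O(\eps\eta),\qquad j\in\mathcal J,
\end{equation}
where the right-hand side is $-\eps k\ell_j(\mathsf Dy')$.

In both of our applications, Eq.~\eqref{red} divided by $\eps$ converges locally uniformly to a smooth limiting equation. By Brouwer degree, any non-degenerate zero of the limit is then a limit of exact solutions. These solutions are smooth, since Eq.~\eqref{tw} gives $W'$ the same regularity as $W$.

\subsection{The second harmonic}

Call $k>0$ \emph{admissible} if $H_1(k),H_2(k)>0$ and
\[
H_1(jk)H_2(jk)\ne H_1(k)H_2(k)\quad\text{for all integers } j\ge2 .
\]
Fix such a $k$, and write $c=c(k)$ and $r=r(k)$. Set $\eta=\sqrt\eps$, $(\tilde u,\tilde v)=\eta W$ and $\sigma=c+\eps\hat\sigma$. Since $\mathsf H^3$ is an algebra and $|H_i|\le1$, Eq.~\eqref{tw} has the form \eqref{abs}, with $\mathcal J=\{1\}$. We take $z_1=z>0$ and write $A=\eta z$.

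We need the following coefficients, all evaluated at $(U,V)$:
\begin{equation}\label{coef}
\begin{gathered}
\kappa_{i1}=\frac{\partial_um_i}{m_i},\qquad \kappa_{i2}=\frac{\partial_vm_i}{m_i},\qquad e_i=\frac{\partial_u\partial_vm_i}{m_i},\\
\chi_i=\frac{g_i''}{2g_i'},\qquad \beta_i=\kappa_{ii}+\chi_i,\qquad h_i=\frac{H_i(2k)}{H_i(k)} .
\end{gathered}
\end{equation}
The quadratic part of $\mathcal G(W_z)$ contains only the harmonics $\pm2$. Hence Eq.~\eqref{y} gives, in $\mathcal X$,
\[
\tilde u=Ae^{i\theta}+A^2u_2e^{2i\theta}+\text{c.c.}+O(\eta^3),\qquad
\tilde v=ir\big(Ae^{i\theta}+A^2v_2e^{2i\theta}\big)+\text{c.c.}+O(\eta^3).
\]
The second harmonics of $G_1$ and $G_2$ are $A^2X_2$ and $irA^2Y_2$, where $X_2=u_2+\chi_1$ and $Y_2=v_2+ir\chi_2$. To second order, therefore,
\begin{equation}\label{sig}
\begin{aligned}
a_1\K_1[G_2]&=-c\,\big(Ae^{i\theta}+A^2h_1Y_2e^{2i\theta}\big)+\text{c.c.},\\
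-a_2\K_2[G_1]&=-c\,ir\big(Ae^{i\theta}+A^2h_2X_2e^{2i\theta}\big)+\text{c.c.}
\end{aligned}
\end{equation}
To leading order, the first harmonic of $\hat m_i$ is $An_i$, where $n_i=\kappa_{i1}+ir\kappa_{i2}$. The second harmonic of Eq.~\eqref{tw} now reads
\begin{equation}\label{second}
u_2-h_1Y_2=n_1,\qquad v_2-h_2X_2=n_2 .
\end{equation}
Admissibility gives $h_1h_2\neq1$, and so
\begin{equation}\label{XY}
X_2=\frac{\beta_1+h_1\kappa_{21}+ir(\kappa_{12}+h_1\beta_2)}{1-h_1h_2},\qquad
Y_2=\frac{\kappa_{21}+h_2\beta_1+ir(\beta_2+h_2\kappa_{12})}{1-h_1h_2}.
\end{equation}

\subsection{Feedback on the first harmonic}

Up to $O(\eta^4)$, the nonlinear terms in the two lines of Eq.~\eqref{tw} have first harmonics $-cA^3\Theta_1$ and $-c\,irA^3\Theta_2$. Only the imaginary parts of the constants $\Theta_i$ will matter. Writing $\simeq$ for equality up to real terms,
\begin{align*}
\Theta_1&\simeq\bar n_1h_1Y_2+(\kappa_{11}u_2+ir\kappa_{12}v_2)+ire_1-2ir\chi_2v_2,\\
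\Theta_2&\simeq\bar n_2h_2X_2-(\kappa_{21}u_2+ir\kappa_{22}v_2)-ire_2+2\chi_1u_2 .
\end{align*}
In each line, the first two terms come from multiplying Eq.~\eqref{sig} by the linear part of $\hat m_i$. The third comes from the $\tilde u\tilde v$ term of $\hat m_i$, and the fourth from the quadratic term of the source function. All other contributions are real, because the leading first harmonics of $\tilde u^3$, $\tilde u^2\tilde v$, $\tilde u\tilde v^2$ and $\tilde v^3$ are $A^3$ times $3$, $ir$, $r^2$ and $3ir^3$.

Eliminating $h_1Y_2$ and $h_2X_2$ with Eq.~\eqref{second}, we find
\[
\Theta_1+\Theta_2\simeq(2\beta_1-\kappa_{21}-ir\kappa_{12})u_2+\big(\kappa_{21}+ir(\kappa_{12}-2\beta_2)\big)v_2+ir(e_1-e_2).
\]
Substituting $u_2=X_2-\chi_1$, $v_2=Y_2-ir\chi_2$ and Eq.~\eqref{XY} gives $\Im(\Theta_1+\Theta_2)=r\Gamma$, where
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma={}&\frac{(h_1-h_2)(2\beta_1\beta_2-\kappa_{12}\kappa_{21})+(1+h_2)\beta_1\kappa_{12}-(1+h_1)\beta_2\kappa_{21}}{1-h_1h_2}\\
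&+\chi_1\kappa_{12}-\chi_2\kappa_{21}+e_1-e_2 .
\end{aligned}
\end{equation}
Dividing Eq.~\eqref{red} by $\eps z$, we arrive at
\[
\hat\sigma+\tfrac i2k(1+D)-\tfrac c2(\Theta_1+\Theta_2)z^2=O(\eta).
\]
If $\Gamma>0$, the imaginary part of the left-hand side has a simple zero at $z^2=k(1+D)/(cr\Gamma)$, and the real part then determines $\hat\sigma$. This is a non-degenerate zero in $(z,\hat\sigma)$, so Section~\ref{s:red} provides an exact solution for every small $\eps$.

\section{Wave Criterion}\label{s:crit}

We have proved the following.

\begin{result}\label{r1}
Fix $N\ge1$, $D$, $U$, $V$ and the ratio $\mu_1/\mu_2$. Let $k$ be admissible, and suppose that $\Gamma>0$ in Eq.~\eqref{Gamma}. Then, for all sufficiently large interaction strengths, Eq.~\eqref{model} has a smooth, non-constant travelling wave with wavelength $2\pi/k$ and mean densities $(U,V)$. It satisfies
\[
u=U+2A\cos\theta+O(A^2),\quad v=V-2rA\sin\theta+O(A^2),\quad
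A^2\sim\frac{k(1+D)}{\mu_2\,m_2(U,V)\,g_1'(U)\,H_2(k)\,\Gamma}.
\]
\end{result}

\subsection{Analysis of Wave Criterion}

The criterion requires no change of sign in either transform, and $\Gamma$ does not depend on $D$ or on $\mu_1/\mu_2$. Since the waves do not decay, the largest ball about the homogeneous state that lies in its basin of attraction has radius $O(\mu_2^{-1/2})$.

Admissibility is a mild condition. For each $j\ge2$, the analytic function $H_1(jk)H_2(jk)-H_1(k)H_2(k)$ is positive for small $k>0$, and so has only countably many zeros. Using also $H_i'(0)>0>H_i'''(0)$, we can choose $k_0>0$ such that
\begin{equation}\label{small}
H_i(k)>0\quad\text{and}\quad 1<h_i(k)<2\qquad\text{for }0<k<k_0,
\end{equation}
and all but countably many of these wavenumbers are admissible.

\subsection{Species-Specific Packing}\label{s:spec}

Here $\kappa_{12}=\kappa_{21}=e_1=e_2=0$, so
\begin{equation}\label{Gspec}
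\Gamma=2\beta_1\beta_2\,\frac{h_1-h_2}{1-h_1h_2},\qquad \beta_i=\Big(\log\big(m_i\sqrt{g_i'}\big)\Big)'.
\end{equation}

Suppose first that the kernels differ. If $h_1=h_2$ throughout $(0,k_0)$, then $H_2/H_1$ takes the same value at $k,k/2,k/4,\dots$, and hence equals its limit at zero. By analyticity the transforms are then proportional, which is impossible. Thus $h_1-h_2$ has only countably many zeros in $(0,k_0)$, and we can choose an admissible $k$ with $h_1\ne h_2$. Each function $m_i\sqrt{g_i'}$ is positive on $(0,1)$ and vanishes at both ends, so each $\beta_i$ takes both signs. Therefore $\Gamma>0$ on a non-empty open set of densities $(U,V)$.

Now suppose that $\K_1=\K_2=\K$, and take smooth initial data with values in $(0,1)$. Because $m_i$ vanishes at $0$ and $1$, the maximum principle keeps the local classical solution in $(0,1)$. The advective fluxes are then bounded, so the solution is global.

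Following the entropy method credited in the Introduction, define $\Phi_i\ge0$ by $\Phi_i''=g_i'/m_i$, with $\Phi_i$ and $\Phi_i'$ vanishing at the mean density. For $E=\int_\T(\mu_2\Phi_1(u)+\mu_1\Phi_2(v))$, integration by parts gives
\begin{equation}\label{ent}
\begin{aligned}
\frac{\mathrm dE}{\mathrm dt}={}&-\int_\T\big(\mu_2\Phi_1''|\nabla u|^2+\mu_1D\Phi_2''|\nabla v|^2\big)\\
&+\mu_1\mu_2\int_\T\big(g_1\nabla\cdot\K_1[g_2]-g_2\nabla\cdot\K_2[g_1]\big).
\end{aligned}
\end{equation}
The operator $\nabla\cdot\K$ has the real symbol $-kH(k)$, so the last integral vanishes. Each $\Phi_i''$ is bounded below by a positive constant. By Poincar\'e's inequality, $f(t)=\|u-U\|_{L^2}^2+\|v-V\|_{L^2}^2$ is therefore integrable over $(0,\infty)$. Testing Eq.~\eqref{model} with $(u-U,v-V)$ and using the bounded fluxes shows that $f'$ is bounded above. Together, these facts give $f(t)\to0$.

Eq.~\eqref{Gspec} also holds without packing, where linear sources give $\beta_1\beta_2=1/(UV)$. For exponential kernels with $\xi_1\ne\xi_2$, the difference $h_1-h_2$ never vanishes, whilst $h_1h_2$ falls from $4$ to $4^{-N}$ as $k$ increases. Hence $\Gamma>0$ at some admissible $k$. The global convergence proved by \citet{GN} thus depends on their use of a common kernel.

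\subsection{Shared Packing}

Take linear sources, and write $p_0=1-U-V$. Then
\[
\beta_1=\frac1U-\frac1{p_0},\quad \beta_2=\frac1V-\frac1{p_0},\quad \kappa_{12}=\kappa_{21}=-\frac1{p_0},\quad e_1=-\frac1{Up_0},\quad e_2=-\frac1{Vp_0},
\]
and Eq.~\eqref{Gamma} becomes
\begin{equation}\label{Gshared}
\Gamma=\frac{2p_0(h_1-h_2)+U(1+h_2)(2-h_1)-V(1+h_1)(2-h_2)}{UVp_0\,(1-h_1h_2)} .
\end{equation}
Choose any admissible $k<k_0$. By Eq.~\eqref{small}, the denominator is negative, and so is the numerator when $U$ and $p_0$ are small. Thus $\Gamma>0$ on an open set of densities, whatever the kernels.

For equal kernels, with $h_1=h_2=h$, we have
\[
\Gamma=\frac{(U-V)(2-h)}{UVp_0(1-h)} .
\]
If $U<V$, this is positive for $k<k_0$. If $U>V$, it is positive near the largest positive maximiser of $H$, where $H>0$ and $h<1$. Any unequal densities therefore suffice.

As an example, the pure run-and-chase simulation of \citet{J23} uses $U=V=1/4$ and top-hat kernels with ranges $1$ and $1/2$. With the same choices \emph{in 1D},
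\[
h_1=1+\cos k,\qquad h_2=1+\cos(k/2),\qquad \Gamma=\frac{8(h_1-h_2)}{1-h_1h_2}.
\]
This is positive for $0<k\le\pi/2$. For strong enough interactions, waves therefore exist on every periodic interval of length at least $4$, apart from countably many exceptions.

\subsection{Summary}

Combining these calculations with Result~\ref{r1} gives the following classification.

\begin{result}\label{r2}
Let $N\ge1$ and $D>0$.
\begin{enumerate}
\item[(i)] With species-specific packing, the following are equivalent: the two kernels are equal; and, on every periodic box and for all $\mu_1,\mu_2>0$, every smooth solution with values in $(0,1)$ converges in $L^2$ to its mean.
\item[(ii)] With species-specific packing and unequal kernels, there are a box and a non-empty open set of mean densities for which non-constant travelling waves exist at all sufficiently large interaction strengths of any fixed ratio.
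\item[(iii)] With shared packing and linear sources, the conclusion of (ii) holds for every pair of kernels. If the kernels are equal, such waves exist on a suitable box whenever $U\ne V$.
\end{enumerate}
\end{result}

\section{Physical Interpretation}\label{s:phys}

The following picture is heuristic, and no proof relies on it. Regard $E$ in Eq.~\eqref{ent} as a measure of heterogeneity. Diffusion always lowers it. The flight of the runners and the pursuit by the chasers change it in opposite directions, at rates set by the correlation between the two densities in each Fourier mode. With equal kernels and species-specific packing, these two effects cancel mode by mode.

In a weak sinusoidal wave, the chasers trail the runners by a quarter of a wavelength, so the densities are uncorrelated. However, the wave forces a second harmonic with a different lag. If the two species weight the two harmonics differently, so that $h_1\ne h_2$, the cancellation fails. Shared packing also spoils it, because each species then obstructs the other. The resulting gain scales as $\mu A^4$ and the diffusive loss as $A^2$, so they balance when $A\propto\mu^{-1/2}$. Only one spatial direction is involved.

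This balance suggests that the waves of Result~\ref{r1} are thresholds, with larger disturbances growing. A stable pattern needs something to stop that growth. The gain is greatest near $h_1h_2=1$, where the two harmonics travel at the same speed. As the wave grows, saturation changes their speeds by different amounts and weakens the resonance. We now show that this can stabilise the wave.

\section{Stable Waves}\label{s:stable}

\subsection{Assumptions and scaling}

Set $a_1=a_2=1$ in Eq.~\eqref{cr}, and write $\omega(k)=kc(k)$. We use a box of length $2\pi/k$ in the $x_1$ direction and width $L$ in all other directions. The first two assumptions on the kernels are:
\begin{enumerate}
\item[(A1)] $H_1,H_2>0$ on $(0,\infty)$, and $r$ is bounded above and below by positive constants.
\item[(A2)] $c(2k)-c(k)$ has a simple zero at $k_*$, and $c(jk_*)\ne c(k_*)$ for all $j\ge3$.
\end{enumerate}
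Write $c_*=c(k_*)$, $\omega_*=k_*c_*$ and $r_j=r(jk_*)$.

A \emph{mode} is a triple $n=(j,\bm q,\pm)$ with $j\in\mathbb Z$, $\bm q\in(2\pi/L)\mathbb Z^{N-1}$ and $(j,\bm q)\ne0$. Its frequency in the moving frame is
\[
\varpi_n=j\omega_*\mp\omega\big(|(jk_*,\bm q)|\big).
\]
The four modes with $\bm q=0$, $|j|\le2$ and $\pm=\operatorname{sgn}j$ have zero frequency, and we call them \emph{critical}. The last assumption excludes further resonances:
\begin{enumerate}
\item[(A3)] Distinct modes with the same $\bm q$ and $|j-j'|\le4$ have distinct frequencies, unless both are critical.
\end{enumerate}
We verify these assumptions for exponential kernels in Section~\ref{s:exp}. We treat two cases together, each with a constant $\rho>0$ to be chosen later.

\emph{Case (a): species-specific packing.} Let $p_1=1-u$ and $p_2=1-v$, with linear sources, and suppose that $r_1\ne r_2$. Put $(b_1,b_2)=\rho(1,2)$ if $r_1>r_2$, and $(b_1,b_2)=\rho(2,-1)$ if $r_1<r_2$. With $X$ and $Y$ of zero mean, set
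\[
\mu_1=\mu_2=4/\eps,\qquad u=\tfrac12+\tfrac12\sqrt\eps\,(b_1+X),\qquad v=\tfrac12+\tfrac12\sqrt\eps\,(b_2+Y).
\]

\emph{Case (b): shared packing.} Let the kernels be equal, so that $r\equiv1$. Fix densities with
\begin{equation}\label{UV}
U>V>0,\qquad 0<(1-U-V)(U+V)<2UV,
\end{equation}
such as $U=1/2$ and $V=1/4$. Take the saturating sources
\begin{equation}\label{tanh}
g_1(u)=\alpha+\alpha\tanh\frac{u-U}{\alpha},\qquad g_2(v)=\alpha+\alpha\tanh\frac{v-V}{\alpha},
\end{equation}
and set $\eps=3\alpha^2/\rho^2$, $\mu_im_i(U,V)=1/\eps$ and $(u,v)=(U,V)+\eps\rho(X,Y)$.

In both cases, in a frame moving at speed $\sigma/\eps$, the pair $W=(X,Y)$ satisfies
\begin{equation}\label{scaled}
W_t=\eps^{-1}\mathcal SW+\mathsf D\nabla^2W+\nabla\cdot\mathcal N_\eps(W),\qquad
\mathcal SW=\sigma\partial_{x_1}W+\begin{pmatrix}\nabla\cdot\K_1Y\\-\nabla\cdot\K_2X\end{pmatrix}.
\end{equation}
Here $\mathcal N_\eps=\mathcal N_0+O(\eps)$ on bounded sets, together with its derivative. In cases (a) and (b) respectively,
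\begin{equation}\label{N0}
\mathcal N_0=\begin{pmatrix}-(b_1+X)^2\K_1Y\\(b_2+Y)^2\K_2X\end{pmatrix},\qquad
\mathcal N_0=\begin{pmatrix}\rho(\kappa_{11}X+\kappa_{12}Y)\K Y-\K[Y^3]\\-\rho(\kappa_{21}X+\kappa_{22}Y)\K X+\K[X^3]\end{pmatrix}.
\end{equation}

\subsection{Amplitude equations}

Put $k=k_*+\eps\hat k$ and $\sigma=c_*+\eps\hat\sigma$. Steady stripes of Eq.~\eqref{scaled} solve Eq.~\eqref{abs} with $\eta=\eps$, $\mathcal G=\Pi\mathcal N_\eps$ and $\mathcal J=\{1,2\}$. Multiplying Eq.~\eqref{red} by $ijk/\eps$ and letting $\eps\to0$ gives the equilibrium equations of
\begin{equation}\label{ode0}
\dot z_j=\Big[-j^2\gamma+ijk_*\big(\hat\sigma-jc'(jk_*)\hat k\big)\Big]z_j+ijk_*\,\ell_j\big(\mathcal N_0(W_z)\big),\qquad \gamma=\tfrac12(1+D)k_*^2 .
\end{equation}
This system is also the limit of Eq.~\eqref{scaled} projected onto the critical modes.

For $W=W_z$ and $k=k_*$, we have $\K_1Y=-c_*X$ and $\K_2X=c_*Y$. The quadratic products have harmonics
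\begin{align*}
(X^2)_1&=2\bar z_1z_2,&(XY)_1&=i(r_2-r_1)\bar z_1z_2,&(Y^2)_1&=2r_1r_2\bar z_1z_2,\\
(X^2)_2&=z_1^2,&(XY)_2&=ir_1z_1^2,&(Y^2)_2&=-r_1^2z_1^2 .
\end{align*}
Also, $(X^3)_1=(3|z_1|^2+6|z_2|^2)z_1$ and $(X^3)_2=(6|z_1|^2+3|z_2|^2)z_2$, and the same holds for $Y^3$ with $z_j$ replaced by $ir_jz_j$. In terms of $w_j=1+r_j^2$ and $Z_j=\sqrt{w_j}\,z_j$, both cases give
\begin{equation}\label{ode}
\begin{aligned}
\dot Z_1&=(-\gamma+i\delta_1)Z_1+C_1\bar Z_1Z_2+\tfrac32i\omega_*\big(|Z_1|^2+2|Z_2|^2\big)Z_1,\\
\dot Z_2&=(-4\gamma+i\delta_2)Z_2+C_2Z_1^2+3i\omega_*\big(2|Z_1|^2+|Z_2|^2\big)Z_2 .
\end{aligned}
\end{equation}
The detunings are $\delta_j=jk_*(\hat\sigma-jc'(jk_*)\hat k)$, plus $\frac12j\omega_*(b_1^2+b_2^2)$ in case (a). By (A2), any real values of $\delta_1$ and $\delta_2$ can be obtained by choosing $\hat\sigma$ and $\hat k$.

The coefficients $C_1$ and $C_2$ are proportional to $\rho$, and we claim that
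\begin{equation}\label{cond}
\Im(C_1C_2)<0,\qquad -\Re(C_1C_2)>|C_1|^2 .
\end{equation}
In case (a),
\[
C_1=\frac{2i\omega_*}{\sqrt{w_2}}(b_1-ib_2r_2),\qquad C_2=\frac{2i\omega_*\sqrt{w_2}}{w_1}\Big(b_1+ib_2\frac{r_1^2}{r_2}\Big).
\]
The two inequalities reduce to $b_1b_2(r_1^2-r_2^2)>0$ and $(b_2^2-b_1^2)(r_1^2-r_2^2)>0$, which hold by our choice of $b_i$. In case (b), with $P=p_0/U$ and $R=p_0/V$,
\[
C_1=-\frac{i\omega_*\rho}{\sqrt2\,p_0}\big[P-1-i(R-1)\big],\qquad C_2=-\frac{i\omega_*\rho}{\sqrt2\,p_0}\big[P-2+i(R-2)\big].
\]
The inequalities reduce to $R>P$ and $P+R<2$, which hold by Eq.~\eqref{UV}.

\subsection{A stable equilibrium of the amplitude equations}\label{s:ode}

Let $a=|Z_1|$, $b=|Z_2|$, $\phi=\arg(C_1\bar Z_1^2Z_2)$ and $\vartheta=\arg(C_1C_2)$. Modulo the translation symmetry $Z_j\mapsto e^{ij\psi}Z_j$, Eq.~\eqref{ode} is
\begin{equation}\label{polar}
\begin{aligned}
\dot a/a&=-\gamma+|C_1|b\cos\phi,\\
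\dot b/b&=-4\gamma+|C_2|(a^2/b)\cos(\phi-\vartheta),\\
\dot\phi&=\delta_2-2\delta_1+3\omega_*(a^2-b^2)-2|C_1|b\sin\phi-|C_2|(a^2/b)\sin(\phi-\vartheta).
\end{aligned}
\end{equation}
Eq.~\eqref{cond} says that $\sin\vartheta<0$ and $-\cos\vartheta>|C_1/C_2|$.

We choose the equilibrium first and fit the parameters to it. Take $\phi$ slightly above $-\pi/2$, so that $\cos\phi$ and $\cos(\phi-\vartheta)$ are positive, and take any $M>0$. Define $a$ and $b$ by
\[
\frac{3\omega_*b^2}{2\gamma}=M,\qquad \frac{a^2}{b^2}=\zeta:=\frac{4|C_1|\cos\phi}{|C_2|\cos(\phi-\vartheta)},
\]
noting that $\vartheta$ and $\zeta$ do not depend on $\rho$. Choose $\rho$ so that $|C_1|b\cos\phi=\gamma$, which makes $\dot a=\dot b=0$. Finally, choose $\delta_1$ and $\delta_2$ so that the phases of $Z_1$ and $Z_2$ are both stationary.

Put $T=-\tan\phi$ and $S=\tan(\phi-\vartheta)$. In the variables $(\log a^2,\log b,\phi)$, the Jacobian of Eq.~\eqref{polar} is $2\gamma$ times
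\[
\begin{pmatrix}0&1&T\\2&-2&-2S\\M\zeta-2S&T+2S-2M&-3\end{pmatrix}.
\]
This matrix has characteristic polynomial $\lambda^3+5\lambda^2+d_1\lambda+d_0$, where
\[
d_1=4+4S^2+4TS-M(T\zeta+4S),\qquad d_0=2M\big[2T-\zeta(T-S)\big]-2(3+T^2+2S^2).
\]
As $\phi\downarrow-\pi/2$, we have $T\to\infty$, $S\to|\cot\vartheta|$ and $T\zeta\to4|C_1/C_2|/|\sin\vartheta|$. Hence $d_0$ increases with $M$ and vanishes at a value $M_0\sim T/2$. At $M=M_0$,
\[
\frac{d_1}{T}\longrightarrow\frac{2}{|\sin\vartheta|}\Big(|\cos\vartheta|-\Big|\frac{C_1}{C_2}\Big|\Big)>0 .
\]
Fix $\phi$ close enough to $-\pi/2$ that $d_1>0$ at $M_0$, and then fix $M$ slightly above $M_0$. Then $0<d_0<5d_1$, so all three roots have negative real part by the Routh--Hurwitz criterion.

We have thus found $\rho$, $\hat k$, $\hat\sigma$ and an equilibrium $z^*$ of Eq.~\eqref{ode0} with $z_1^*z_2^*\ne0$. Its real $4\times4$ Jacobian $\mathsf J$ has three eigenvalues in the open left half-plane. The fourth is zero, with eigenvector $(iz_1^*,2iz_2^*)$.

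\subsection{Back to the full model}

\paragraph{Existence.} Keep $\rho$ and $\hat k$ fixed, and translate so that $z_1^*>0$. Regard $z_1\in\mathbb R$, $z_2\in\mathbb C$ and $\hat\sigma$ as the unknowns. The slice $z_1\in\mathbb R$ is transverse to $\ker\mathsf J$, so $\mathsf J$ maps it onto the range of $\mathsf J$. The derivative with respect to $\hat\sigma$ is $k_*(iz_1^*,2iz_2^*)$, which lies outside this range because the zero eigenvalue is algebraically simple. The equilibrium is therefore non-degenerate, and Section~\ref{s:red} gives steady states $W_\eps$ of Eq.~\eqref{scaled} with $W_\eps\to W_{z^*}$ in $\mathsf H^3$.

\paragraph{The linearised operator.} We must control all perturbations, including those of high frequency and those that vary along the stripes. We identify boxes of different lengths through the coordinate $\theta$. On zero-mean functions, the linearisation about $W_\eps$ is
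\[
\mathcal L=\eps^{-1}\mathcal S+\mathcal R,\qquad \mathcal R=\mathsf D\nabla^2+\nabla\cdot\mathcal N_\eps'(W_\eps).
\]
This is a first order perturbation of $\mathsf D\nabla^2$, so it is sectorial with compact resolvent. Its kernel contains $\Psi=\partial_\theta W_\eps$.

Use the Hilbert norm
\[
\|(X,Y)\|^2=\tfrac12\sum_{\bm k\ne0}\big(|X_{\bm k}|^2+r(|\bm k|)^{-2}|Y_{\bm k}|^2\big),
\]
which by (A1) is equivalent to the $L^2$ norm, uniformly in $\eps$. The functions $E_n=(1,\pm ir(|\bm k|))e^{i\bm k\cdot\bm x}$, with $\bm k=(jk,\bm q)$, form an orthonormal basis. They satisfy $\mathcal SE_n=i\varpi_n^\eps E_n$, where $\varpi_n^\eps=jk\sigma\mp\omega(|\bm k|)$ is real and tends to $\varpi_n$. In particular, $\mathcal S$ is skew-adjoint.

Let $\mathcal R^0_{nn'}$ be the matrix of $\mathcal R$ in this basis in the limit $\eps\to0$. It has two properties that we need. First, the coefficients of $\mathcal N_0'(W_{z^*})$ are trigonometric polynomials in $\theta$ of degree at most four. Hence $\mathcal R^0_{nn'}=0$ unless $\bm q=\bm q'$ and $|j-j'|\le4$. Second,
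\begin{equation}\label{diag}
\Re\mathcal R^0_{nn}=-\tfrac12(1+D)|\bm k|^2<0 .
\end{equation}

To prove Eq.~\eqref{diag}, let $\mathsf N$ be the $2\times2$ block of $\nabla\cdot\mathcal N_0'(W_{z^*})$ that maps the wave-vector $\bm k$ to itself. By Eq.~\eqref{N0}, its diagonal entries come from terms $\nabla\cdot(\bm f\,\cdot\,)$ with real $\bm f$, and are imaginary. Its off-diagonal entries come from terms $\nabla\cdot(f\K_i[\,\cdot\,])$ and $\nabla\cdot\K_i[f\,\cdot\,]$ with real $f$, and are real. Case (b) also has off-diagonal terms $\nabla\cdot(\bm f\,\cdot\,)$, but there $\bm f$ has zero mean, so they do not contribute. The contribution of $\mathsf N$ to $\mathcal R^0_{nn}$ is
\[
\tfrac12\big[\mathsf N_{11}+\mathsf N_{22}\pm ir\mathsf N_{12}\pm\mathsf N_{21}/(ir)\big],
\]
which is imaginary. Only diffusion contributes to the real part, as claimed.

\paragraph{Spectral stability.} We show that, for small $\eps$, zero is an algebraically simple eigenvalue of $\mathcal L$ and all other eigenvalues have negative real part. Suppose this fails along a sequence $\eps\to0$. Removing the $\Psi$ component from an eigenvector or generalised eigenvector, we obtain $F$, $\lambda$ and a scalar $\varsigma$ with
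\begin{equation}\label{eig}
(\mathcal L-\lambda)F=\varsigma\Psi,\qquad \|F\|=1,\qquad F\perp\Psi,\qquad \Re\lambda\ge0 .
\end{equation}

Pair this equation with $F$. Since $\mathcal S$ is skew-adjoint and $\mathcal N_\eps'(W_\eps)$ is uniformly bounded on $L^2$,
\[
0\le\Re\lambda\le-\min(1,D)\|\nabla F\|^2+C\|\nabla F\|,
\]
with $C$ independent of $\eps$. Thus $F$ is bounded in $\mathsf H^1$. Pairing instead with $\Psi$, and using $\mathcal L\Psi=0$ and $\mathcal L+\mathcal L^*=\mathcal R+\mathcal R^*$, gives
\[
\varsigma\|\Psi\|^2=\langle F,(\mathcal R+\mathcal R^*)\Psi\rangle .
\]
As $\Psi$ converges in $\mathsf H^2$ to $\Psi^0=\partial_\theta W_{z^*}\ne0$, the scalar $\varsigma$ is bounded. By compactness, along a subsequence $\varsigma\to\varsigma_0$ and $F\to F^0$ in $L^2$, with $\|F^0\|=1$ and $F^0\perp\Psi^0$.

The component of Eq.~\eqref{eig} along $E_n$ now gives
\begin{equation}\label{lim}
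\big(\lambda-i\eps^{-1}\varpi_n^\eps\big)F_n\longrightarrow\sum_{n'}\mathcal R^0_{nn'}F^0_{n'}-\varsigma_0\Psi^0_n .
\end{equation}
Whenever $F_n^0\ne0$, it follows that $\eps\lambda\to i\varpi_n$. All modes present in $F^0$ therefore have the same frequency.

Suppose that a non-critical mode $n$ is present. Then $\Psi_n^0=0$, and (A3) leaves only the term $n'=n$ in Eq.~\eqref{lim}. Dividing by $F_n$ gives $\Re\lambda\to\Re\mathcal R^0_{nn}<0$, which is a contradiction.

Thus $F^0$ contains only critical modes. For these, $\eps^{-1}\varpi_n^\eps$ converges to the frequency shifts in Eq.~\eqref{ode0} and its complex conjugate. Eq.~\eqref{lim} then shows that $\lambda\to\lambda_0$, with $\Re\lambda_0\ge0$ and
\[
(\mathsf J-\lambda_0)F^0=\varsigma_0\Psi^0,
\]
where $\mathsf J$ is written in the coordinates $(z_1,z_2,\bar z_1,\bar z_2)$. Since $F^0$ is not a multiple of $\Psi^0$, the number $\lambda_0$ is an eigenvalue of $\mathsf J$ on the quotient by $\Psi^0$. This contradicts Section~\ref{s:ode}, and proves spectral stability.

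\paragraph{Nonlinear stability.} We use the generalised principle of linearised stability \citep[Theorem 2.1]{PSZ}. It concerns a $C^1$ manifold of equilibria of a parabolic equation with $C^1$ nonlinearity and maximal regularity. Suppose that, at one equilibrium, the kernel of the linearisation is the tangent space, zero is semisimple, and the rest of the spectrum lies in the open left half-plane. Then that equilibrium is stable, and nearby solutions converge exponentially to points of the manifold.

For integer $s>N/2$, the advective terms in Eq.~\eqref{scaled} are smooth maps from $\mathsf H^s$ to $\mathsf H^{s-1}$, and $\mathsf D\nabla^2$ has maximal $L^2$ regularity on $\mathsf H^{s-1}$. The principle therefore applies, in $\mathsf H^s$, to the circle of translates of $W_\eps$.

\subsection{Exponential kernels}\label{s:exp}

It remains to check (A1)--(A3) for the kernels \eqref{exp}. Assumption (A1) is immediate. If $\xi_1\ne\xi_2$, then $r$ is strictly monotone, so $r_1\ne r_2$.

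Put $d=(N+1)/2$ and $\mathcal P(x)=(1+\xi_1^2x)(1+\xi_2^2x)$, so that $c(k)^2=\xi_1\xi_2k^2\mathcal P(k^2)^{-d}$. The slope
\[
\frac{\mathrm d\log c}{\mathrm d\log k}=1-d\sum_{i=1,2}\frac{k^2\xi_i^2}{1+k^2\xi_i^2}
\]
decreases strictly from $1$ to $-N$. Hence $c(2k)-c(k)$ has a unique positive zero $k_*$, which is simple, and $c$ decreases strictly beyond $2k_*$. This proves (A2).

For (A3), first take $\bm q=0$. The frequencies are $\omega_*(j\mp\nu_{|j|})$, where $\nu_j=jc(jk_*)/c_*$. We have $\nu_1=1$, $\nu_2=2$ and $0<\nu_j<j$ for $j\ge3$, so every non-critical frequency is non-zero and has the sign of $j$. A failure of (A3) would therefore require, for some independent choice of the signs,
\begin{equation}\label{res}
j\pm\nu_j=l\pm\nu_l,\qquad 1\le j<l\le j+4,\quad l\ge3 .
\end{equation}

\emph{One dimension.} Here $\omega$ is increasing, so $\nu_j$ increases with $j$. Also, $j-\nu_j=j(1-c(jk_*)/c_*)$ vanishes at $j=1,2$ and then increases strictly. The only remaining possibility in Eq.~\eqref{res} is $\nu_j+\nu_l=l-j\le4$. Since $\nu_l>2$, this forces $j=1$, $l=5$ and $\nu_5=3$. Now $k_*^2=1/(2\xi_1\xi_2)$, and
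\[
c(jk_*)^{-2}=\Sigma+\frac2{j^2}+\frac{j^2}2,\qquad \Sigma=\frac{\xi_1}{\xi_2}+\frac{\xi_2}{\xi_1}.
\]
Thus $\nu_5=3$ exactly when $\Sigma=317/100$, and (A3) holds otherwise.

\emph{Higher dimensions.} The quadratic $\mathcal P_*(x)=\mathcal P(k_*^2x)/\mathcal P(k_*^2)$ satisfies $\mathcal P_*(1)=1$ and $\mathcal P_*(4)=4^{1/d}$. For some $\tau>0$, therefore,
\[
\mathcal P_*(x)=1+\tfrac13(4^{1/d}-1)(x-1)+\tau(x-1)(x-4),\qquad \nu_j=j^2\mathcal P_*(j^2)^{-d/2}.
\]
For $j\ge3$, $\nu_j$ is an analytic function of $\tau>0$ that decreases strictly to zero. None of the relations \eqref{res} is an identity in $\tau$: if $j\le2$, only one side varies, and if $j\ge3$, the two sides tend to $j$ and $l$. Only countably many $\tau$ are therefore excluded. Through the roots of $\mathcal P_*$, each determines $\xi_1/\xi_2$ up to inversion.

Finally, take $\bm q\ne0$. Two modes with the same $j$ have different frequencies because $\omega>0$. For $j\ne j'$, the difference of frequencies is analytic in $|\bm q|>0$. It tends to $(j-j')\omega_*\ne0$ as $|\bm q|\to\infty$, because $\omega(k)=O(k^{1-N})$. Hence only countably many values of $|\bm q|$, and so of $L$, are excluded.

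\subsection{Summary}

Call a travelling wave \emph{stable} if every sufficiently small mass-preserving perturbation in $\mathsf H^s(\T)$, with integer $s>N/2$, stays close to the wave and converges exponentially to a translate of it. We have proved the following.

\begin{result}\label{r3}
Let $N\ge1$ and $D>0$, and assume (A1)--(A3). The homogeneous state of Eq.~\eqref{model} is then linearly stable for all interaction strengths. Nevertheless, a stable, non-constant travelling wave exists, on a box of length near $2\pi/k_*$ and width $L$, in each of the following cases.
\begin{enumerate}
\item[(a)] The packing is $p_1=1-u$, $p_2=1-v$, the sources are linear, and $r(k_*)\ne r(2k_*)$. The wave exists for every sufficiently large $\mu_1=\mu_2$, at suitable mean densities near $1/2$.
\item[(b)] The packing is shared, the kernels are equal, and the densities satisfy Eq.~\eqref{UV}. The wave exists for the sources \eqref{tanh} with every sufficiently small $\alpha$, at suitable interaction strengths.
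\end{enumerate}
For exponential kernels in 1D, (a) applies whenever $\xi_1\ne\xi_2$ and $\xi_1/\xi_2+\xi_2/\xi_1\ne317/100$, and (b) applies whenever $\xi_1=\xi_2$. In each dimension $N\ge2$, (a) applies for all but countably many ratios $\xi_1/\xi_2$ and, given the ranges, all but countably many widths $L$.
\end{result}

These waves do not need exact tuning. Once $\eps$ is fixed, the zero eigenvalue is simple and the rest of the spectrum is bounded away from the imaginary axis. The implicit function theorem then continues the wave, and its stability, to all nearby interaction strengths, mean densities and box sizes.

\section{Discussion}\label{s:disc}

\citet{J23} showed that spatial dimension controls whether run-and-chase interactions can amplify an infinitesimal disturbance. Our results leave that calculation intact, but show that dimension does not control whether these interactions can sustain a pattern. With species-specific packing, any difference between the kernels is enough, and some difference is necessary. With shared packing, no difference is needed. Exponential kernels make the contrast clear: they never give a linear instability, yet they support stable stripes in every dimension.

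The situation is different for a single repulsive species. Consider $u_t=\nabla^2u+\mu\nabla\cdot(m(u)\K[g(u)])$ with $\mu>0$ and $H\ge0$. In the analogue of Eq.~\eqref{ent}, the interaction term is $\mu\int g\,\nabla\cdot\K[g]\le0$, so the argument of Section~\ref{s:spec} gives convergence to the homogeneous state. This is a version of the familiar H-stability argument; see \citet{CGPS}. Of the two dimensional restrictions found by \citet{J23}, the one for repulsion thus survives in the nonlinear transport model, whereas the one for run-and-chase does not.

For modelling, this means that a stable dispersion relation cannot by itself rule out run-and-chase as a patterning mechanism. The disturbance needed to leave the homogeneous state for good can become arbitrarily small as the interactions strengthen. The form of the packing function also matters. Shared and species-specific packing give dispersion relations of the same form, yet for equal kernels only the first allows persistent patterns.

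There are several limitations. Our waves have small amplitude and require strong interactions, and we give no explicit threshold for the strength. They travel, so they do not by themselves explain the stationary stripes of zebrafish. Stability is proved only for the waves of Result~\ref{r3}, on a box containing one wavelength. For top-hat kernels, and for shared packing with linear sources, we prove existence but not stability. Natural next steps are to study sideband perturbations on longer domains, and to follow these branches to large amplitude and moderate interaction strength.

\end{document}
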